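\documentclass[prl,onecolumn,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Contextuality of macroscopic magnetization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\textbf{The theorems of Bell~\cite{Bell} and of Kochen and Specker~\cite{KS} forbid us to regard the outcomes of quantum measurements as properties that exist independently of how they are observed. It is less clear whether this can be demonstrated on a macroscopic body, whose constituents cannot be addressed one by one. Kurzy\'nski \textit{et al.}~\cite{source} argued that it cannot: a large magnet gives access only to its total magnetization, magnetization projectors along different axes do not commute, and so the contexts needed for a Kochen-Specker test are absent. Here we find all contexts formed by magnetization measurements whose outcomes may be grouped in an arbitrary way. Contexts exist, and they are of a single type: the parity of the magnetization along one axis is compatible with its magnitude along a perpendicular axis. These contexts exclude noncontextual realism for any number of spins. If the total spin is an integer, one fixed inequality is violated by every state that is not a singlet, with a lower bound on the violation that is independent of size, and we obtain the contextual fraction of every state exactly. If it is a half-integer, the fully polarized magnet violates a four-term inequality, while all rotationally invariant states are classical. What limits such tests is resolution. They are possible at every size when neighboring values of the magnetization can be told apart, and every context disappears once each available measurement merges even one pair of neighboring values.}

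We call a set of measurements on a given state classical, or noncontextual, if one probability distribution over the outcomes of all of them reproduces the statistics of every commuting subset~\cite{Fine}. Such a subset is a context. If observables along different axes never commute, a classical model always exists: draw the outcome for each axis independently. To decide what can be tested on a magnet, one must therefore first list its contexts.

Consider $N\geq 2$ particles of spin $s$ and put $J=Ns$. The magnetization along a unit vector $\vec n$ is $J_{\vec n}=\sum_m mP_m(\vec n)$, with levels $m=-J,\dots,J$. The Hilbert space splits into irreducible sectors $\HH_j$ of total spin $j\leq J$, among which are $\HH_J$ and $\HH_{J-1}$. Reference~\cite{source} requires a macroscopic measurement to be permutationally invariant and to couple to no multipole higher than the magnetization. It then shows, for $N\gg1$, that $P_m(\vec n)$ and $P_{m'}(\vec n')$ commute only when $\vec n'=\pm\vec n$. However, sums of noncommuting projectors can commute. We keep both requirements and admit all observables
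\begin{equation}
f(J_{\vec n})=\sum_m f(m)P_m(\vec n),
\end{equation}
with $f$ real, measured without distinguishing levels on which $f$ agrees. Such grouping is standard in this subject: the original Kochen-Specker argument uses $J_{\vec n}^2$ for a spin~1.

One grouping will be special. The parity of the magnetization is
\begin{equation}
R_{\vec n}=\begin{cases}\cos\pi J_{\vec n}, & J \text{ an integer},\\ \sin\pi J_{\vec n}, & J\text{ a half-integer}.\end{cases}
\end{equation}
It has eigenvalues $\pm1$ and equals the half-turn $e^{i\pi J_{\vec n}}$ up to a phase. It can be measured by a probe qubit with a coupling proportional to $J_{\vec n}\otimes\ket1\bra1$, which acts until it has produced a controlled half-turn. This coupling is linear in the magnetization and treats all spins alike. A version with a resonator as the probe is analyzed in~\cite{Braccini}.

Call $f$ \textit{even} if $f(-m)=f(m)$, and \textit{alternating} if $f(m+2)=f(m)$ throughout its range, so that $f(J_{\vec n})$ is a combination of $1$ and $R_{\vec n}$. In a sector $\HH_j$, call a level with $|m|<j$ \textit{isolated} if $f(m)$ differs from both $f(m-1)$ and $f(m+1)$. Our main result is the following classification. All proofs are in the Appendix.

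\textbf{Theorem 1.} \textit{Let $j\geq1$, let $f$ and $g$ be nonconstant on $\{-j,\dots,j\}$, and let $\vec n'\neq\pm\vec n$. Then $f(J_{\vec n})$ and $g(J_{\vec n'})$ commute on $\HH_j\oplus\HH_{j-1}$ if and only if $\vec n\perp\vec n'$, one of the two functions is alternating, and the other is even. If one of the functions has no isolated level, the same equivalence holds on $\HH_j$ alone. For $j=J$, the condition is necessary and sufficient for commutation on the whole Hilbert space.}

The indicator of a single level is not alternating when $j\geq3/2$. Theorem~1 thus contains the result of~\cite{source}, and shows that any two adjacent sectors already enforce it. One sector is not enough in general: for integer $j$, the projectors $P_0(\vec n)$ and $P_0(\vec n')$ are orthogonal on $\HH_j$ whenever $\vec n\cdot\vec n'$ is a zero of the Legendre polynomial of degree $j$. The second statement of the theorem shows that detectors with bins at least two levels wide gain nothing from such coincidences, even on a system confined to the symmetric subspace.

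Reference~\cite{source} asks how complex a measurement must be for contextuality to appear, and how this depends on size. For magnetization, Theorem~1 gives an exact lower bound. Every context that involves two axes contains an observable that separates all $2J$ pairs of neighboring levels. After a constant is subtracted, its function changes sign $2J$ times, so as a polynomial in $J_{\vec n}$ it has degree at least $2Ns$. If every available measurement merges some neighboring pair, or has lower degree, then all states are classical. We now show that the parity, which meets this bound, is enough for contextuality.

Suppose first that $J$ is an integer. For a \textit{triad} of mutually orthogonal axes, the three parities commute and their product is $1$. A noncontextual model must assign signs to axes so that every triad has product $+1$. Vor\'a\v{c}ek and Navara~\cite{VN} proved that the constant assignment is the only such assignment on the sphere. Hence a classical magnet could never show an odd magnetization along any axis. To state this quantitatively, let $w_j$ be the probability of total spin $j$, so that $w_0$ is the singlet weight.

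\textbf{Theorem 2.} \textit{Let $J$ be an integer. For every axis $\vec n$ there is an explicit list of 45 triads $(\vec a_t,\vec b_t,\vec c_t)$, independent of $N$ and $s$, such that all noncontextual models obey}
\begin{equation}\label{ineq}
I(\vec n)=\sum_{t=1}^{45}\av{R_{\vec a_t}R_{\vec b_t}R_{\vec c_t}}-\av{R_{\vec n}}\leq44 .
\end{equation}
\textit{The quantum value is $44+2\Pr(J_{\vec n}\text{ is odd})$. Let $\vec n_1,\dots,\vec n_6$ point along the cyclic permutations of $(0,1,0)$ and $(0,1,2)$. Then $\sum_i I(\vec n_i)\leq264$ classically, whereas every quantum state gives}
\begin{equation}\label{gap}
\sum_{i=1}^6 I(\vec n_i)\geq264+\frac{3-\sqrt5}{2}\,(1-w_0).
\end{equation}

No preparation is needed, as long as the magnet is not close to a singlet. One can also ask how much of its behavior has a classical explanation. For a finite set $D$ of axes, give nonnegative weights to the assignments of one level to each axis, so that no joint outcome of any context receives more weight than its quantum probability. Let $\lambda_D$ be the largest possible total weight, and let $\lambda=\inf_D\lambda_D$. The number $1-\lambda$ is the contextual fraction~\cite{ABM} of the full set of magnetization measurements.

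\textbf{Theorem 3.} \textit{Let $J$ be an integer and let $E$ project onto the sectors with even $j$. For every state,}
\begin{equation}\label{frac}
\lambda=\min_{\vec n}\Big\{\av{P_0(\vec n)E}+\sum_{k=2,4,\dots}\Big[\tfrac12\av{P_k(\vec n)+P_{-k}(\vec n)}-\big|\av{P_k(\vec n)R_{\vec n'}}\big|\Big]\Big\},
\end{equation}
\textit{where $\vec n'$ is any direction perpendicular to $\vec n$. Moreover,}
\begin{equation}\label{bound}
\lambda\leq\sum_j w_j\,\frac{2j+1+3(-1)^j}{4(2j+1)}\leq w_0+\frac25(1-w_0),
\end{equation}
\textit{and the first inequality is an equality for rotationally invariant states.}

The classical states are therefore exactly those with $w_0=1$. An even number of spins $1/2$ at infinite temperature has contextual fraction exactly $3/4$. A fully polarized magnet has contextual fraction $1$ for odd $J$, and at least $1-1/\sqrt{\pi J}$ for even $J$.

For half-integer $J$ the parities along perpendicular axes anticommute, and this argument fails. A shorter one takes its place. The observables
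\begin{equation}
A=\sqrt2\,\sin(\pi J)\cos\frac{\pi J_z}{2},\qquad A'=\sin\pi|J_x|,\qquad B=R_x,\qquad B'=R_y
\end{equation}
have eigenvalues $\pm1$, and each of $A,A'$ commutes with each of $B,B'$. Noncontextual models therefore satisfy the Clauser-Horne-Shimony-Holt inequality~\cite{CHSH}
\begin{equation}
\mathcal B=\av{AB}+\av{AB'}+\av{A'B}-\av{A'B'}\leq2 .
\end{equation}

\textbf{Theorem 4.} \textit{Let $J\geq3/2$ be a half-integer. The product state fully polarized along $(1,1,0)/\sqrt2$ gives $\mathcal B>2$, and $|\mathcal B-(1+\sqrt2)|\leq2^{1-J}$. Every rotationally invariant state is noncontextual for all magnetization measurements.}

So the fully polarized magnet is contextual at every size, but a test that works without preparation exists only for integer $J$. At infinite temperature, adding one spin $1/2$ to an even number of them lowers the contextual fraction from $3/4$ to $0$.

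Several earlier results are close to ours. Cabello~\cite{Cabello} found state-independent violations that grow with the number of qubits, using Pauli strings that act differently on different qubits. Parity has long been known to keep large spins nonclassical in Bell tests~\cite{Peres} and in tests of macrorealism~\cite{KB,Braccini}. Bell violations can also survive a resolution of order $\sqrt N$~\cite{GD}. Those tests need either two separated systems or an assumption of noninvasive measurability for noncommuting observables, while ours use commuting collective observables of one body. For position and momentum, commuting functions are governed by periodicity~\cite{BSS}, and such modular variables give contextuality tests~\cite{Asadian}. Theorem~1 shows how little of that freedom survives exactly for spin. Shabtai~\cite{Shabtai} computed the limiting norm of the commutator of the projectors onto $J_x>0$ and $J_z>0$ within one sector. Finally, the fact about sign assignments behind Theorem~2 belongs to~\cite{VN}, where it is also proved with a finite configuration. We construct one below only to make the inequality explicit and the argument self-contained.

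In summary, permutational invariance and dipole coupling do not make the classicality of a magnet undecidable. The contexts of magnetization can be listed completely, they all rely on parity, and they refute noncontextual models for every $N\geq2$. This is a statement about ideal measurements. A single spin flip reverses the parity, and we do not claim that the tests are practical for $10^{23}$ particles. Theorem~1 shows that this sensitivity is unavoidable in any test with exactly commuting magnetization observables. It does not cover approximately commuting ones, for which a quantitative classification would be of interest. It also remains open to characterize all contextual states when $J$ is a half-integer.

\section{Appendix}

\textit{Proof of Theorem 1.} If $\vec n\perp\vec n'$, then $R_{\vec n'}J_{\vec n}R_{\vec n'}=-J_{\vec n}$, and so
\begin{equation}\label{flip}
[f(J_{\vec n}),R_{\vec n'}]=0\quad\Longleftrightarrow\quad f\text{ is even on the levels present}.
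\end{equation}
This proves sufficiency in all sectors at once. The last statement of the theorem then follows from the first, because both $\HH_J$ and $\HH_{J-1}$ occur.

For necessity take $\vec n=(0,0,1)$ and $\vec n'=(\sin\beta,0,\cos\beta)$ with $0<\beta<\pi$. Put $L=2j\geq2$ and label the levels by $r=j+m\in\{0,\dots,L\}$. In the Schwinger representation with modes $a,b$, the sector $\HH_j$ has the basis $\ket r$ with $r$ quanta in $a$ and $L-r$ in $b$. The vector of $\HH_{j-1}$ with the same $m$ is written $\ket r'$, where $1\leq r\leq L-1$. With $\tilde a=a\cos\frac\beta2+b\sin\frac\beta2$ and $\tilde b=-a\sin\frac\beta2+b\cos\frac\beta2$,
\begin{align}
2J_{\vec n'}&=\tilde a^\dagger\tilde a-\tilde b^\dagger\tilde b=2J_z\cos\beta+(a^\dagger b+b^\dagger a)\sin\beta,\label{Jn}\\
K&:=2\tilde a\tilde b=2ab\cos\beta+(b^2-a^2)\sin\beta .\label{K}
\end{align}
We regard $K$, and each term in it, as a map from $\HH_j$ to $\HH_{j-1}$ that vanishes on $\HH_{j-1}$. Then $K$ commutes with $J_{\vec n'}$, and $ab$ commutes with $J_z$.

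Let $T$ be any level set of $g$, and let $G=1_T(J_{\vec n'})$. Since $G$ is a polynomial in $g(J_{\vec n'})$, it commutes with $f(J_z)$. We first show that
\begin{equation}\label{coh}
G\ket0\in\operatorname{span}\{\ket0,\ket L\}\quad\Longrightarrow\quad\beta=\pi/2\ \text{ and }\ 1_T\text{ is alternating}.
\end{equation}
In the eigenbasis of $J_{\vec n'}$, the vectors $\ket0$ and $\ket L$ have the components
\begin{equation}\label{comp}
\binom Lr^{1/2}\Big(\sin\frac\beta2\Big)^r\Big(\cos\frac\beta2\Big)^{L-r}
\quad\text{and}\quad
\binom Lr^{1/2}\Big(\cos\frac\beta2\Big)^r\Big(-\sin\frac\beta2\Big)^{L-r},
\end{equation}
none of which vanishes. Dividing by the first, the hypothesis of (\ref{coh}) becomes $1_T(r)=\alpha+\gamma(-\xi)^r$ with $\xi=\cot^2\frac\beta2>0$. Here $\gamma\neq0$, since $1_T$ is not constant. An indicator takes only two values, so $1,-\xi,\xi^2$ cannot all differ. Thus $\xi=1$, which proves (\ref{coh}). If the hypothesis of (\ref{coh}) holds for every level set $T$, then the axes are perpendicular and $g$ is alternating, and $f$ is even by (\ref{flip}).

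\textit{Two adjacent sectors.} Let $\mathcal A$ be the algebra of real functions $\phi$ of the level for which $\phi(J_z)$ commutes with $G$ on $\HH_j\oplus\HH_{j-1}$. It contains $f$ and the constants, and it is spanned by the indicator functions in it. Take an indicator $\chi\in\mathcal A$ and write $\delta_\pm=\chi(r\pm1)-\chi(r)$, with $\delta_+=0$ at $r=L$ and $\delta_-=0$ at $r=0$. By (\ref{Jn}) and (\ref{K}), the operators
\begin{equation}
X=\frac{[\chi(J_z),2J_{\vec n'}]}{\sin\beta},\qquad Y=\frac{[\chi(J_z),K]}{\sin\beta}
\end{equation}
and their adjoints commute with $G$, and they act as
\begin{align}
X\ket r&=\delta_+\sqrt{(r+1)(L-r)}\,\ket{r+1}+\delta_-\sqrt{r(L-r+1)}\,\ket{r-1},\nonumber\\
Y\ket r&=\delta_+\sqrt{(L-r)(L-r-1)}\,\ket{r+1}'-\delta_-\sqrt{r(r-1)}\,\ket{r-1}',\nonumber\\
X\ket r'&=\delta_+\sqrt{r(L-r-1)}\,\ket{r+1}'+\delta_-\sqrt{(r-1)(L-r)}\,\ket{r-1}',\nonumber\\
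Y^\dagger\ket r'&=\delta_+\sqrt{r(r+1)}\,\ket{r+1}-\delta_-\sqrt{(L-r)(L-r+1)}\,\ket{r-1}.
\end{align}
The only off-diagonal elements of $X^\dagger X$ connect $r$ with $r\pm2$. They are canceled by those of $Y^\dagger Y$ on $\HH_j$, and by those of $YY^\dagger$ on $\HH_{j-1}$. What remains is
\begin{align}
(X^\dagger X+Y^\dagger Y)\ket r&=L\,\sigma(r)\ket r,&\sigma(r)&=(L-r)\delta_+^2+r\delta_-^2,\nonumber\\
(X^\dagger X+YY^\dagger)\ket r'&=L\,\sigma'(r)\ket r',&\sigma'(r)&=r\delta_+^2+(L-r)\delta_-^2 .
\end{align}
Hence $G$ commutes with $\sigma(J_z)$ on $\HH_j$ and with $\sigma'(J_z)$ on $\HH_{j-1}$. For $1\leq r\leq L-1$ we have $\sigma=\sigma'$ when $\sigma'\in\{0,L\}$, and $\sigma=L-\sigma'$ otherwise. So $\sigma$ is a function of $\sigma'$ there, and $\sigma\in\mathcal A$. Since $\delta_\pm=(1-2\chi)\delta_\pm^2$, the algebra also contains
\begin{equation}
(1-2\chi)\sigma=(L-r)\delta_++r\delta_-=:\Delta\chi .
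\end{equation}
By linearity, $\mathcal A$ is invariant under the difference operator $\Delta$.

Now view a function of $r$ as a symmetric function of $x\in\{\pm1\}^L$, where $r$ counts the entries $+1$. Then $\Delta$ is the Laplacian of the cube: it sums the changes caused by flipping one entry. Its symmetric eigenfunctions are the elementary symmetric polynomials $e_0,\dots,e_L$, with the distinct eigenvalues $-2k$. Therefore $\mathcal A$ contains every $e_k$ that occurs in the expansion of one of its members.

The alternating functions are the span of $e_0$ and $e_L$. If $f$ is not alternating, then $e_k\in\mathcal A$ for some $0<k<L$. The expansion of $e_k^2$ contains $e_2$ with the coefficient $2\binom{L-2}{k-1}>0$, so $e_2=2m^2-j$ belongs to $\mathcal A$. Thus $G$ commutes with $J_z^2$, and it preserves the eigenspace $\operatorname{span}\{\ket0,\ket L\}$. This holds for every $T$, so (\ref{coh}) gives the claim. If $g$ is not alternating, exchange the roles of $f$ and $g$.

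If both are alternating, then $R_z$ and $R_{\vec n'}$ commute, and $R_{\vec n'}\ket L$ is an eigenvector of $R_z$. This vector is the coherent state along $(\sin2\beta,0,\cos2\beta)$. Unless $2\beta=\pi$, all its components in the basis $\ket r$ are nonzero, as in (\ref{comp}), which is impossible for an eigenvector of $R_z$. Hence $\beta=\pi/2$, and $f$ is even by (\ref{flip}).

\textit{A single sector.} Suppose that $f$ has no isolated level, and let $\chi$ be the indicator of one of its level sets. In the basis $\ket r$, the matrix $2J_{\vec n'}$ is tridiagonal. Its diagonal entries are $(2r-L)\cos\beta$, and the entry linking $\ell-1$ with $\ell$ is $t_\ell=\sin\beta\sqrt{\ell(L+1-\ell)}$. Call $\ell$ a cut if $\chi(\ell-1)\neq\chi(\ell)$. Cuts exist, and no two are consecutive. The part of the matrix supported on the cuts is $W=[\chi(J_z),[\chi(J_z),2J_{\vec n'}]]$. Both $W$ and $Z=2J_{\vec n'}-W$ commute with $G$. The matrix $W^2$ is diagonal, with the value $t_\ell^2$ at both ends of each cut $\ell$ and zero elsewhere.

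Choose a cut with the smallest $t_\ell$. Reversing the $z$ axis if necessary, assume $\ell\leq L+1-\ell$. There is then no cut below $\ell$ or above $L+1-\ell$. Since $Z$ is tridiagonal with nonzero links on $\{0,\dots,\ell-1\}$, there is a polynomial $h$ with $h(Z)\ket{\ell-1}=\ket0$.

The joint eigenspace of $W^2$ and $\chi(J_z)$ that contains $\ket{\ell-1}$ contains at most one more basis vector $\ket{\bar r}$. This happens only if $L+1-\ell$ is a cut different from $\ell$, and then $\bar r\in\{L-\ell,L+1-\ell\}$ and $\bar r\geq\ell$. The real symmetric matrix $G$ preserves this eigenspace, so
\begin{equation}
G\ket{\ell-1}=\alpha\ket{\ell-1}+\gamma\ket{\bar r},\qquad G\ket0=\alpha\ket0+\gamma\,h(Z)\ket{\bar r},
\end{equation}
where $\gamma=0$ if $\bar r$ is absent. If $\gamma=0$, the hypothesis of (\ref{coh}) holds. Otherwise, evaluate $GZ^k=Z^kG$ between $\bra{\bar r}$ and $\ket{\ell-1}$. As $Z$ has no entries across a cut, this gives
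\begin{equation}
\bra{\ell-1}Z^k\ket{\ell-1}=\bra{\bar r}Z^k\ket{\bar r}.
\end{equation}
The case $k=1$ forces $\cos\beta=0$. If $\bar r=L-\ell$, the case $k=2$ reads $t_{\ell-1}^2=t_{L-\ell}^2$, with $t_0=0$. That means $2\ell=L+1$, which is excluded because the two cuts differ. So $\bar r=L+1-\ell$. The reflection $r\mapsto L-r$ now maps the first block of $Z$ onto the last one, and $h(Z)\ket{\bar r}=\ket L$. The hypothesis of (\ref{coh}) holds again, and Theorem~1 is proved.

\textit{Proof of Theorem 2.} For integer $J$ we have $R_{-\vec n}=R_{\vec n}$, so we may work with axes and leave vectors unnormalized. Let $v$ be any assignment of signs to axes, and define the value of a triad as the product of its three signs. We construct 45 triads whose values multiply to $v(\vec n)$ for every $v$.

The polynomial $\tau^3+\tau^2+2\tau+1$ changes sign between $-0.58$ and $-0.56$. Let $\tau$ be a root in this interval, and put
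\begin{equation}
\vec e=(1,0,0),\qquad\vec a=(0,1,\tau),\qquad\vec b=(0,-\tau,1).
\end{equation}
Let $C(x,y,z)=(z,x,y)$, a rotation by $2\pi/3$ about $(1,1,1)$. Let $M$ be the reflection in the plane spanned by $(1,1,1)$ and $\vec b$, whose normal is $\vec\nu=(1+\tau,-1,-\tau)$. Then $M\vec b=\vec b$ and $CM=MC^{-1}$, and
\begin{equation}
M\vec a=\vec a+\frac{1+\tau^2}{1+\tau+\tau^2}\,\vec\nu,\qquad M\vec a\cdot C\vec a=\frac{\tau(\tau^3+\tau^2+2\tau+1)}{1+\tau+\tau^2}=0 .
\end{equation}
Let $\vec c$ be a unit vector perpendicular to $M\vec a$ and $C\vec a$. Take the coordinate triad, its image under $M$, and the images under $1,C,C^2$ of
\begin{equation}
\{\vec e,\vec a,\vec b\},\qquad\{M\vec e,M\vec a,\vec b\},\qquad\{M\vec a,C\vec a,\vec c\}.
\end{equation}
With $F(\vec d)=v(\vec d)v(C\vec d)v(C^2\vec d)$, the values of these 11 triads multiply to
\begin{equation}
F(\vec e)\,F(M\vec e)\cdot F(\vec e)F(\vec a)F(\vec b)\cdot F(M\vec e)F(M\vec a)F(\vec b)\cdot F(M\vec a)F(\vec a)F(\vec c)=F(\vec c).
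\end{equation}

The axes $M\vec a$ and $C\vec a$ both have the squared cosine $\theta=(1+\tau)^2/[3(1+\tau^2)]$ with $(1,1,1)$, so $\vec c$ has the squared cosine $1-2\theta$. The vectors $\vec c,C\vec c,C^2\vec c$ thus have the mutual scalar product
\begin{equation}
\kappa=1-3\theta=\frac{-2\tau}{1+\tau^2}\in(0.85,\,0.87).
\end{equation}
Add the mirror images of the 11 triads in the plane of $\vec c$ and $C\vec c$. The values of the resulting 22 triads multiply to $v(\vec d_1)v(\vec d_2)$, where $\vec d_1=C^2\vec c$ and $\vec d_2$ is its mirror image. Their scalar product is
\begin{equation}
\mu=\frac{4\kappa^2}{1+\kappa}-1\in(0.56,\,0.62).
\end{equation}
A rotated copy does the same for any two unit vectors with scalar product $\mu$. Complete $\vec n$ to an orthonormal basis $\vec n,\vec p,\vec q$, and put $\vec d=\mu(\vec p+\vec q)+\sqrt{1-2\mu^2}\,\vec n$. Take 22 triads for the pair $(\vec p,\vec d)$, 22 for $(\vec d,\vec q)$, and the triad $\{\vec n,\vec p,\vec q\}$, keeping any repetitions. Their values multiply to $v(\vec n)$, as required.

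If $v(\vec n)=1$, then $I(\vec n)\leq45-1$. If $v(\vec n)=-1$, at least one triad has the value $-1$, and $I(\vec n)\leq43+1$. This proves (\ref{ineq}). In quantum theory the three half-turns of a triad multiply to the identity, so $I(\vec n)=44+2\av{\Pi_{\vec n}}$, where $\Pi_{\vec n}=(1-R_{\vec n})/2$ projects onto the odd levels.

For (\ref{gap}) we use a theorem of Lubotzky, Phillips and Sarnak~\cite{LPS}. If $U_1,U_2,U_3$ are the rotations by $\arccos(-3/5)$ about the coordinate axes, then $\sum_i(U_i+U_i^{-1})$ has norm at most $2\sqrt5$ on the functions of mean zero on the sphere, and hence on every $\HH_j$ with integer $j\geq1$. The axes $\vec p=(0,1,0)$ and $\vec q=(0,1,2)$ make the angle $\arctan2$, so $R_{\vec p}R_{\vec q}=U_1^{\pm1}$. Consequently
\begin{equation}
2-U_1-U_1^{-1}=(R_{\vec p}-R_{\vec q})^2=4(\Pi_{\vec p}-\Pi_{\vec q})^2\leq8(\Pi_{\vec p}+\Pi_{\vec q}),
\end{equation}
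where the last step uses $(\Pi_{\vec p}-\Pi_{\vec q})^2+(\Pi_{\vec p}+\Pi_{\vec q})^2=2(\Pi_{\vec p}+\Pi_{\vec q})$. Summing over the cyclic permutations gives $8\sum_i\av{\Pi_{\vec n_i}}\geq(6-2\sqrt5)(1-w_0)$, which is (\ref{gap}).

\textit{Proof of Theorem 3.} For even $k\geq0$ define
\begin{equation}
q_k(\vec n)=\min_{\vec n'\perp\vec n}\Pr\big(|J_{\vec n}|=k,\ R_{\vec n'}=1\big),\qquad\Lambda(\vec n)=\sum_{k\text{ even}}q_k(\vec n).
\end{equation}
On the level $m=0$ of $\HH_j$ we have $R_{\vec n'}=(-1)^j$, so $q_0=\av{P_0E}$. For $k>0$, the relation $R_{\vec n'}P_k=P_{-k}R_{\vec n'}$ shows that the probability equals $\frac12\av{P_k+P_{-k}}+\operatorname{Re}\av{P_kR_{\vec n'}}$. Turning $\vec n'$ about $\vec n$ by an angle $\varphi$ multiplies $\av{P_kR_{\vec n'}}$ by $e^{-2ik\varphi}$. Hence $\Lambda(\vec n)$ is the expression in braces in (\ref{frac}). It is continuous and has a minimum $\Lambda_*$.

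To see that $\lambda\leq\Lambda_*$, fix a minimizing $\vec n$, and for each even $k$ fix a direction $\vec n'_k$ that attains $q_k(\vec n)$. Let $D$ contain these axes and the 45 triads of each. A triad has quantum probability zero of taking the value $-1$. So every assignment of positive weight gives the parity $+1$ to $\vec n$ and to all $\vec n'_k$. The assignments with $|m(\vec n)|=k$ therefore have weight zero for odd $k$, and at most $q_k(\vec n)$ for even $k$. Thus $\lambda_D\leq\Lambda_*$.

For the converse assume $\Lambda_*>0$, and list the contexts. For integer $J$, alternating functions are even. By Theorem~1, if the nonconstant members of a context involve several axes, then these axes are mutually perpendicular, all members are even, and at most one axis $\vec n$ carries a member that is not alternating. The three parities of a triad multiply to $1$, so the whole context consists of functions of $|J_{\vec n}|$ and one parity $R_{\vec n'}$ with $\vec n'\perp\vec n$.

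For each axis choose weights $\omega_{\vec n}(m)\geq0$ on the even levels, with total $\Lambda_*$, such that $\omega_{\vec n}(m)\leq\av{P_m(\vec n)}$ and the weight of $|m|=k$ is at most $q_k(\vec n)$. This is possible because $q_k(\vec n)\leq\Pr(|J_{\vec n}|=k)$ and $\Lambda(\vec n)\geq\Lambda_*$. Take $\Lambda_*$ times the product, over the axes of $D$, of the distributions $\omega_{\vec n}/\Lambda_*$. Contexts on a single axis are respected by the first condition. All parities are $+1$ in this model, so the other contexts are respected by the second. Hence $\lambda_D\geq\Lambda_*$ for every $D$, which proves (\ref{frac}).

For any triad $\vec n,\vec n',\vec n''$,
\begin{equation}\label{three}
\Lambda(\vec n)\leq\Pr(R_{\vec n}=R_{\vec n'}=1)=\tfrac14\av{1+R_{\vec n}+R_{\vec n'}+R_{\vec n''}},
\end{equation}
with equality for a rotationally invariant state. By Schur's lemma, the average of $R_{\vec n}$ over directions is $(-1)^j/(2j+1)$ on $\HH_j$. Averaging (\ref{three}) gives the first part of (\ref{bound}). The largest coefficient with $j\geq1$ is $2/5$, at $j=2$, which gives the second.

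The examples follow directly. For spins $1/2$ we have $\operatorname{tr}R_{\vec n}=0$, so (\ref{three}) gives $\lambda=1/4$ at infinite temperature. For a state fully polarized along $\vec u$ with odd $J$, we have $\Lambda(\vec u)=0$. With even $J$, take $\vec n\perp\vec u$ and $\vec n'=\vec u$. The state is fixed by $R_{\vec u}$, so all terms with $k>0$ in (\ref{frac}) vanish, and $\lambda\leq\av{P_0(\vec n)}=\binom{2J}{J}4^{-J}\leq1/\sqrt{\pi J}$.

\textit{Proof of Theorem 4.} The observables $A$ and $A'$ are even functions of $J_z$ and $J_x$, so the required commutation relations follow from (\ref{flip}), or from a shared axis in the case of $A'$ and $B$. Write $R(\varphi)$ for the parity along $(\cos\varphi,\sin\varphi,0)$. Then $e^{-i\psi J_z}R(\varphi)=R(\varphi+\psi/2)$, and for half-integer $J$ also $R(\varphi+\pi)=-R(\varphi)$. Therefore
\begin{equation}
\sqrt2\cos\frac{\pi J_z}2\,(R_x+R_y)=\frac{R(\frac\pi4)+R(-\frac\pi4)+R(\frac{3\pi}4)+R(\frac\pi4)}{\sqrt2}=\sqrt2\,R\Big(\frac\pi4\Big).
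\end{equation}
The polarized state has $R(\pi/4)=\sin\pi J$, so $\av{AB}+\av{AB'}=\sqrt2$.

Next, $A'B=\operatorname{sgn}J_x$. The distribution of $J_x$ is $p_m=\binom{2J}{J+m}(\cos^2\frac\pi8)^{J+m}(\sin^2\frac\pi8)^{J-m}$. Since $\cos^2\frac\pi8\sin^2\frac\pi8=\frac18$, we have $\sum_m\sqrt{p_mp_{-m}}=2^{-J}$. For $m<0$ we have $p_m\leq\sqrt{p_mp_{-m}}$, so $1\geq\av{A'B}\geq1-2^{-J}$. The unitary $A'B'$ maps the level $m$ of $J_x$ to $-m$, so $|\av{A'B'}|\leq2^{-J}$ by the Cauchy-Schwarz inequality. Hence $|\mathcal B-(1+\sqrt2)|\leq2^{1-J}$, and $\mathcal B>2$ for $J\geq5/2$.

For $J=3/2$ the system consists of three qubits, with $R_{\vec n}=-(\vec n\cdot\vec\sigma)^{\otimes3}$ and $A'=\frac12\big(1-\sum_{i<k}\sigma_x^{(i)}\sigma_x^{(k)}\big)$. This gives $\av{A'B}=5/(4\sqrt2)$ and $\av{A'B'}=-1/(4\sqrt2)$, so $\mathcal B=7/(2\sqrt2)>2$.

Finally, the levels $\pm1/2$ are neighbors, so no nonconstant function is both even and alternating. By Theorem~1, a context whose nonconstant members involve several axes therefore involves exactly two, and consists of functions of $|J_{\vec n}|$ and $R_{\vec n'}$ with $\vec n\perp\vec n'$. Conjugation by $R_{\vec n}$ fixes a rotationally invariant state and every $\phi(|J_{\vec n}|)$, and it reverses the sign of $R_{\vec n'}$. Thus $\av{\phi(|J_{\vec n}|)R_{\vec n'}}=0$ for all $\phi$, which says that $R_{\vec n'}$ is unbiased and independent of $|J_{\vec n}|$. Drawing the level for each axis independently from its quantum distribution then reproduces all contexts, and Theorem~4 is proved.

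\end{document}
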